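\documentclass[11pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Topology of overdetermined capillary domains]{The topology of planar domains in overdetermined capillary problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the overdetermined capillary problem
\begin{equation*}
\mathrm{div}\Big(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\Big)=bu\ \text{ in }\Omega\subset\R^2,\qquad u=c,\quad\partial_\nu u=\kappa\ \text{ on }\partial\Omega,
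\end{equation*}
for all positive constants $b,c,\kappa$ for which it can be solved between two flat plates. We determine every finite topology that $\Omega$ can have: a solution exists in some domain with $k$ unbounded and $m$ bounded boundary curves if and only if $(k,m)=(0,1)$, $(k,m)=(2,0)$, or $k\ge3$. The domains with $k\geq 3$ are obtained by joining infinitely many disks through small necks, and their ends are asymptotic to periodic bands. The same result holds for Serrin's torsion problem, for constant mean curvature graphs, and for $\Delta w+\lambda w=0$. This provides the extremal domains of nontrivial finite topology whose existence was conjectured by Ros and Sicbaldi.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Vertical solids standing in a large reservoir deform the surface of the liquid around them. Let $\Omega\subset\R^2$ be a component of the horizontal region that they leave free, and let $u$ be the height of the liquid above its undisturbed level. By the Laplace--Young law \cite[Chapter 1]{Finn}, the mean curvature of the graph of $u$ is proportional to $u$, and the graph meets the walls at a constant angle, which we take in $(0,\pi/2)$. The liquid reaches one and the same height on all the walls exactly when
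\begin{equation}\label{cap}
\begin{cases}
\mathrm{div}\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)-bu=0&\text{in }\Omega,\\
\partial_\nu u=\kappa&\text{on }\partial\Omega,\\
u=c&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Here $b>0$ is the capillary constant, $\kappa>0$ is the cotangent of the contact angle, $c>0$, and $\nu$ is the outward unit normal. Domains are connected and have nonempty smooth boundary. Solutions are $C^2$ up to the boundary, with no condition at infinity. We say that $\Omega$ has \emph{type} $(k,m)$ if $\partial\Omega$ consists of $k$ unbounded and $m$ bounded curves. For $k\ge1$ such a domain has $k$ ends and $m$ holes, and it describes a liquid enclosed by $k$ plates and pierced by $m$ rods.

The first results on \eqref{cap} were rigidity theorems. A bounded domain must be a disk (Serrin \cite{Se}). An exterior domain must be the complement of a single disk (Reichel \cite{Re}, Sirakov \cite{Sir}). A domain of type $(1,0)$ must be a half-plane (Lian and Sicbaldi \cite{LS1}). Two parallel flat plates, at a suitable distance, give a solution precisely when
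\begin{equation}\label{cstar}
c>c_*:=\Big(\frac2b\Big(1-\frac1{\sqrt{1+\kappa^2}}\Big)\Big)^{1/2}.
\end{equation}
Lian and Sicbaldi \cite{LS2} recently showed that these solutions are not rigid: periodic domains of type $(2,0)$ bifurcate from the strip.

\medskip

How far does this loss of rigidity go? Can the liquid rise to a uniform height on three or more plates, or on plates and rods together? We answer this question completely in the range \eqref{cstar}. The range $c\le c_*$, which contains the half-plane, is not considered here.

\medskip

The substitution $w=c-u$ turns \eqref{cap} into the case $\sigma=1$, $f(w)=b(c-w)$ of
\begin{equation}\label{gen}
\begin{cases}
\mathrm{div}\left(\frac{\nabla w}{\sqrt{1+\sigma|\nabla w|^2}}\right)+f(w)=0,\quad w>0&\text{in }\Omega,\\
w=0,\quad|\nabla w|=\kappa&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\sigma\in\{0,1\}$ and $f\in C^\infty(\R)$. For $\sigma=0$ this problem has been studied intensively since the conjecture of Berestycki, Caffarelli and Nirenberg \cite{BCN}. Periodic domains near a cylinder or a strip were found in \cite{Sic,SS,FMW}. For $f=0$, Traizet \cite{Tr} proved that the only planar domains of finite type are the half-plane, the exterior of a disk and the hairpin domain of \cite{HHP}. For the torsion problem, where $f$ is a positive constant, D\'avila, del Pino, Musso and Wheeler \cite{DDMW} used hairpins to open a straight chain of tangent disks into a periodic band. Cerezo, Fern\'andez and Mira \cite{CFM} found a family of bands joining that chain to the strip, and Hauswirth and Mira \cite{HM} proved that there are no other domains of type $(2,0)$.

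Ros and Sicbaldi \cite{RS} carried over to the case $\sigma=0$ the obstructions of Meeks \cite{Me} and of Korevaar, Kusner and Solomon \cite{KKS} for constant mean curvature (CMC) surfaces. If $\Omega$ has finite type and does not contain arbitrarily large disks, then it cannot have exactly one end, and it has no holes if it has two ends. In view of the CMC surfaces of Kapouleas \cite{Ka}, they conjectured that there are highly nontrivial domains of finite topology with Delaunay type ends. As far as we know, no planar example with three or more ends has been given for the capillary, torsion or eigenvalue problem.

\medskip

Our method is a gluing construction. We place a radial solution at each vertex of an infinite graph, and a small neck on each edge. The neck is the hairpin when $\sigma=0$, as in \cite{DDMW}, and a piece of a classical minimal surface of Bonnet when $\sigma=1$. The use of balanced graphs comes from \cite{Ka}, and the conserved forces come from \cite{KKS} (see \cite{HM} for the torsion problem). Proving uniform weighted estimates by blow-up is standard in gluing theory, see for instance \cite{MP}. We prescribe the force through every neck and let the positions of the disks follow. As a result, our estimates do not depend on the graph.

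The main difficulty is that the disks must not overlap, so that two edges at a vertex cannot make an angle appreciably smaller than $\pi/3$. With three ends and several holes this leaves no margin: in our configuration, some disks that must stay apart become tangent in the limit. We separate them by using necks of two very different sizes, about $t$ and about $t^2$. A neck of size $t$ lengthens its edge by an amount of order $t\log(1/t)$, and a parity argument shows that all the errors of position are only $O(t)$.

\medskip

We say that an end is of \emph{Delaunay type} if, for some vector $D\neq0$, the translates by $-jD$ of the graph over this end converge as $j\to\infty$ to the graph of a $D$-periodic solution in a domain of type $(2,0)$. The convergence is required to be exponentially fast, in $C^2$ on compact sets. We can now state the main theorem.

\begin{theorem}\label{T1}
Let $b,\kappa>0$ and $c>c_*$. Problem \eqref{cap} has a solution in some domain of type $(k,m)$ if and only if
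\begin{equation}\label{list}
(k,m)=(0,1),\qquad (k,m)=(2,0),\qquad\text{or}\qquad k\ge3,\ m\ge0.
\end{equation}
For each $k\ge3$ and $m\ge0$ there are uncountably many noncongruent such domains, all of whose ends are of Delaunay type.
\end{theorem}

The construction uses only the following hypothesis.
\begin{itemize}
\item[(H)] Problem \eqref{gen} has a radial solution $U$ in a disk $B_R$, with $U'<0$ in $(0,R]$, and the linearized problem at $U$ (see \eqref{lin}) has no nonzero radial solution.
\end{itemize}

\begin{theorem}\label{T2}
Assume \emph{(H)}. For each $k\ge3$ and $m\ge0$, problem \eqref{gen} has solutions in uncountably many noncongruent domains of type $(k,m)$ with ends of Delaunay type.

If $f$ is a positive constant, or if $\sigma=0$ and $f(w)=\lambda w$ with $\lambda>0$, then \emph{(H)} holds for every $\kappa>0$, and the types that occur are exactly those in \eqref{list}.
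\end{theorem}

We can also prescribe the shape of the domain. Consider closed disks of radius $R$ with disjoint interiors, and join the centers of tangent disks by segments. Suppose that this graph is connected and is the union of a finite graph and $k$ half-lines with distinct directions. We call the packing \emph{balanced} if there are weights $\varpi_e>0$ on the edges such that $\sum\varpi_en_e=0$ at each vertex, where the $n_e$ are the unit vectors of the edges leaving it. We call it \emph{flexible} if no nonzero, finitely supported real weights satisfy these equations.

\begin{theorem}\label{T3}
Assume \emph{(H)}. The union of the disks of a balanced flexible packing is the local Hausdorff limit of domains in which \eqref{gen} has a solution. These domains have $k$ ends, all of Delaunay type, and one hole for each bounded face of the graph.
\end{theorem}

Section \ref{sec:blocks} describes the two building blocks. In Section \ref{sec:G} we assemble them and define a nonlinear operator $G$, whose linearization is inverted in Section \ref{sec:lin}. Section \ref{sec:forces} estimates the forces through the necks, and Section \ref{sec:fixed} uses them to produce embedded solutions. Section \ref{sec:two} contains the obstructions, and Section \ref{sec:proof} the proofs of the three theorems.

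\section{The radial solution and the neck}\label{sec:blocks}

Throughout the paper we set
\[
W=\sqrt{1+\sigma|\nabla w|^2},\qquad a=(1+\sigma\kappa^2)^{-1/2},\qquad\delta=\tfrac1{10}.
\]
Consider a surface in $\R^2\times[0,\infty)$ that is locally the graph of a function $w$ and has its boundary at height $0$. On the surface and on its boundary, respectively, we define
\[
\cE=\mathrm{div}(\nabla w/W)+f(w),\qquad \cB=|\nabla w|-\kappa .
\]
Suppose that $\cE=\cB=0$, and move the surface with a velocity $V$ that is horizontal along the boundary. With $\psi=V\cdot(-\nabla w,1)$, the first variations of $\cE$ and $\cB$ are $L\psi$ and $-J\psi$, where
\begin{equation}\label{lin}
L\psi=\mathrm{div}\Big(\frac{\nabla\psi}W-\sigma\frac{(\nabla w\cdot\nabla\psi)\nabla w}{W^3}\Big)+f'(w)\psi,\qquad J\psi=\psi_\nu-\frac{w_{\nu\nu}}{w_\nu}\psi .
\end{equation}
The linearized problem is $L\psi=0$, $J\psi=0$, and the functions $\partial_iw$ solve it. Green's formula reads $\int(\psi L\eta-\eta L\psi)=a^3\int_\partial(\psi J\eta-\eta J\psi)$.

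\begin{lemma}\label{Lcap}
Let $\sigma=1$, $f(w)=b(c-w)$ and $c>c_*$. Then $u$ solves \eqref{cap} if and only if $c-u$ solves \eqref{gen}. Moreover, \eqref{gen} has a radial solution $U$ in a disk $B_R$ with $U'<0$ in $(0,R]$.
\end{lemma}

\begin{proof}
For the first claim we must show that $u<c$ in $\Omega$. We use the hemisphere barrier of Concus and Finn (see \cite{Finn}). Let $x\in\Omega$, $\varrho=2/(bc)$ and $v(y)=c+\varrho-\sqrt{\varrho^2-|y-x|^2}$. Suppose that $u-v$ has a positive maximum in $\overline\Omega\cap\overline B_\varrho(x)$. It is not attained on $\partial\Omega$, since $v\ge c$. It is not attained on $\Omega\cap\partial B_\varrho(x)$, where $v$ has infinite slope. At an interior maximum we get $bu\le2/\varrho=bc$, which is again impossible. So $u(x)\le v(x)=c$, and the equation excludes equality.

Now let $u$ be the radial solution of the equation with $u(0)=\varepsilon>0$, and write $u'=\tan\alpha$. Then $(r\sin\alpha)'=bru$. Hence $u$ increases, $r^{-1}\sin\alpha\le bu/2$ and $(\sin\alpha)'\ge bu/2$. So the slope $\kappa$ is reached transversally, at a height $c(\varepsilon)>\varepsilon$ that is continuous in $\varepsilon$. Multiplying the equation by $u'/r$ and integrating, we obtain
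\[
1-a+\int_\varepsilon^{c(\varepsilon)}\frac{\sin\alpha}r\,du=\frac b2\big(c(\varepsilon)^2-\varepsilon^2\big).
\]
The integral is at most half of the right side, so $c(\varepsilon)$ stays bounded as $\varepsilon\to0$. For fixed $r_1$ we have $u(r_1)\to0$, and the integral is at most $bu(r_1)^2/4+c(\varepsilon)/r_1$. Thus $c(\varepsilon)\to c_*$, and $c(\varepsilon)$ takes every value larger than $c_*$.
\end{proof}

For one-dimensional solutions the same identity holds without the integral. This is why flat strips exist exactly in the range \eqref{cstar}.

Let $U$ be a radial solution of \eqref{gen} with $U'<0$ in $(0,R]$. Note that $U''(0)=-f(U(0))/2\ne0$, since $U$ is not constant. For $j\ge0$, let $\psi_j(r)e^{\pm ij\theta}$ be the solutions of $L\psi=0$ with $\psi_j\sim r^j$ at the origin. Then $\psi_1$ is a positive multiple of $-U'$, so $J\psi_1=0$. We also have
\begin{equation}\label{sturm}
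\big(rW^{-3}(\psi_1\psi_j'-\psi_j\psi_1')\big)'=(j^2-1)\frac{\psi_1\psi_j}{rW}.
\end{equation}
For $j\ge2$ it follows that $(\psi_j/\psi_1)'>0$ in $(0,R]$, and so $J\psi_j\ne0$. Hypothesis (H) says that $J\psi_0\neq0$.

\begin{lemma}\label{LH}
Let $U$ be as above. Assume that $f'\le0$, or that $\sigma=0$ and $f(w)=\lambda w$. Then \emph{(H)} holds, and every solution of \eqref{gen} satisfies
\begin{equation}\label{inr}
\mathrm{dist}(x,\partial\Omega)\le R\qquad\text{for all }x\in\Omega.
\end{equation}
\end{lemma}

\begin{proof}
We have $\psi_0>0$ in $[0,R)$, by the maximum principle in the first case and because $\psi_0=U/U(0)$ in the second. So \eqref{sturm} gives $J\psi_0\ne0$.

Suppose that \eqref{inr} fails. In the first case, take a disk of radius $R$ in $\Omega$ that touches $\partial\Omega$ at exactly one point. In this disk $w\ge U$ by comparison, and Hopf's lemma gives $|\nabla w|>\kappa$ at that point. In the second case, $w$ is a positive solution in a disk whose first eigenvalue is less than $\lambda$. Both are impossible.
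\end{proof}

From now until the end of Section \ref{sec:fixed} we assume (H).

\begin{lemma}\label{Ldisk}
Let $\psi$ be $C^2$ in $\overline B_R$ minus finitely many boundary points. Assume that $\psi$ is bounded and that $|\nabla\psi|=O(\varepsilon^{-\delta})$ at distance $\varepsilon$ from these points. Suppose that $L\psi=0$ and $J\psi=\beta\,\lambda\cdot\nu$, where $\lambda\in\R^2$ and $\beta\ge0$ is continuous and not identically zero. Then $\lambda=0$. If also $\nabla\psi(0)=0$, then $\psi=0$.
\end{lemma}

\begin{proof}
The exceptional points do not contribute to Green's formula. Testing with $\lambda\cdot\nabla U$ gives $\lambda=0$. Testing with $\psi_je^{\pm ij\theta}$ shows that $\psi|_{\partial B_R}$ contains only the Fourier modes $\pm1$. After subtracting a combination of $\partial_1U$ and $\partial_2U$, the Cauchy data of $\psi$ vanish. By unique continuation $\psi$ equals this combination, and we conclude because $U''(0)\neq0$.
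\end{proof}

We turn to the neck. For $\zeta=\zeta_1+i\zeta_2$ with $|\zeta_2|\le\pi/2$, set
\begin{equation}\label{neck}
x_1=\zeta_1+a\sinh\zeta_1\cos\zeta_2,\qquad x_2=a\zeta_2+\cosh\zeta_1\sin\zeta_2,\qquad w_*=a\kappa\cosh\zeta_1\cos\zeta_2 .
\end{equation}
The differential of $\zeta\mapsto(x_1,ax_2)$ has positive definite symmetric part, so this proper map is an embedding. Hence \eqref{neck} is the graph of a function $w_*$, which is positive in
\[
\Omega_*=\{|x_2|<a\pi/2+\cosh x_1\}.
\]
On $\partial\Omega_*$ we have $w_*=0$ and $|\nabla w_*|=\kappa$. If $\sigma=0$, then $x_1+ix_2=\zeta+\sinh\zeta$ and $w_*$ is harmonic. If $\sigma=1$, then $a^2\kappa^2=1-a^2$, and the identity
\[
(1+a\cosh\zeta)^2-(a+\cosh\zeta)^2+(1-a^2)\sinh^2\zeta=0
\]
shows that the harmonic map \eqref{neck} is conformal, hence minimal. In both cases $w_*$ solves \eqref{gen} with $f=0$. We call the point $\zeta=0$ the \emph{saddle}. We fix a smooth function $\omega_*\not\equiv0$ on $\partial\Omega_*$, supported in $\{|x_1|\le1\}$, with $x_2\,\omega_*\ge0$.

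\begin{lemma}\label{Lneck}
Let $L,J$ be the operators \eqref{lin} of $w_*$, with $f=0$. Suppose that $L\psi=0$, $J\psi=\mu\omega_*$ with $\mu\in\R$, and $|\psi|+|x||\nabla\psi|=O(|x|^{1-\delta})$ at infinity. Then $\mu=0$. If also $\psi$ and $\nabla\psi$ vanish at the saddle, then $\psi=0$.
\end{lemma}

\begin{proof}
Let $Z=\tanh(\zeta/2)$, which ranges over the closed unit disk minus $\{\pm1\}$, and let $\beta=(1-a)/(1+a)$. For $\sigma=1$ the Gauss map of \eqref{neck} is $\sqrt\beta Z$, up to a reflection. For $\sigma=0$ we have $\partial_1w_*-i\partial_2w_*=\kappa Z$. In both cases $\tilde\psi=\psi/W$ solves the Jacobi equation
\[
\tilde L\tilde\psi:=\Delta_Z\tilde\psi+8\beta(1+\beta|Z|^2)^{-2}\tilde\psi=0,
\]
and the $\partial_iw_*$ correspond to multiples of the real and imaginary parts of $Z/(1+\beta|Z|^2)$. Since $J$ annihilates them, $J\psi$ is a positive multiple of $\tilde J\tilde\psi:=\partial_{|Z|}\tilde\psi-a\tilde\psi$. The functions
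\[
\eta_j=Z^j\Big(j+\frac{1-\beta|Z|^2}{1+\beta|Z|^2}\Big),\qquad j\ge0,
\]
satisfy $\tilde L\eta_j=0$ and $\tilde J\eta_j=(j^2-1)Z^j$.

At distance $\varepsilon$ from $\pm1$ we have $|\tilde\psi|+\varepsilon|\nabla\tilde\psi|=O(\varepsilon^{\delta-1})$. So Green's formula holds for test functions that vanish at $\pm1$. Therefore there are constants $\alpha_\pm$ such that
\[
\int\tilde\psi\,\tilde L\eta-\int_\partial\big(\tilde\psi\,\tilde J\eta-\eta\,\tilde J\tilde\psi\big)=\alpha_+\eta(1)+\alpha_-\eta(-1)
\]
for all smooth $\eta$. The choice $\eta=\mathrm{Im}\,\eta_1$ gives $\mu=0$, and then $\eta=\mathrm{Re}\,\eta_1$ gives $\alpha_+=\alpha_-$. If $\alpha_+=0$, we test with the $\eta_j$ and find, as in Lemma \ref{Ldisk}, that $\psi$ is a combination of the $\partial_iw_*$. So the space of solutions has dimension at most three. It contains $\partial_1w_*$, $\partial_2w_*$ and $w_*-x\cdot\nabla w_*$. Their $1$-jets at the saddle are independent, because there $w_*>0$, $\nabla w_*=0$ and $D^2w_*$ is invertible.
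\end{proof}

Where the two blocks meet, we view them from the side. Given a unit vector $n$, let $n^\perp$ be its rotation by $\pi/2$, and use the coordinates
\[
\xi_1=x\cdot n^\perp+\text{const},\qquad\xi_2=\frac w{a\kappa},\qquad y=-x\cdot n+\text{const}.
\]
From now on $(r,\theta)$ are polar coordinates in the half-plane $\{\xi_2\ge0\}$. The \emph{lateral graph} of a function $h$ with small gradient is the surface $y=a\xi_2+h(\xi)$. We write $h_i=\partial h/\partial\xi_i$. On this surface $w_y=\kappa/(1+h_2/a)$ and $w_{\xi_1}=-h_1w_y$. Hence
\begin{equation}\label{lat}
\cE(h)=f(a\kappa\xi_2)-a\kappa A^{ij}(\nabla h)h_{ij},\qquad \cB(h)=\kappa\Big(\frac{\sqrt{1+h_1^2}}{1+h_2/a}-1\Big),
\end{equation}
where the matrix $A$ is smooth and $A(0)$ is the identity.

Near the point $Rn$, with $\xi_1=x\cdot n^\perp$ and $y=R-x\cdot n$, the graph of $U$ is the lateral graph of a smooth function $p$. Each of the two sheets of the neck, with $y=|x_1|$, is for large $r$ the lateral graph of a function $q$; by \eqref{neck}, $q=|\zeta_1|-ae^{-|\zeta_1|}\cos\zeta_2$. Both $p$ and $q$ are even in $\xi_1$, and
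\begin{equation}\label{pq}
p=O(r^2),\qquad p(\xi_1,0)=R-\sqrt{R^2-\xi_1^2},\qquad q=\log(2r)+O(1/r).
\end{equation}
The last expansion can be differentiated any number of times.

\section{The construction of the gluing operator}\label{sec:G}

Let $\Gamma$ be a connected countable graph without loops or multiple edges. Edges are oriented, $\bar e$ is the reverse of $e$, and $e$ is \emph{at} $v$ if it starts at $v$. Let $t>0$ be small and $\ell=\log(1/t)$. \emph{Admissible data} consist of unit vectors $n_e=-n_{\bar e}$, neck sizes $\tau_e=\tau_{\bar e}$ and shifts $s_e\in\R$, such that the vectors $n_e$ at any one vertex make angles of at least one radian with each other, and
\begin{equation}\label{adm}
\tfrac12t^2\ell^{1/2}\le\tau_e\le2t,\qquad|s_e|\le t\ell^{1/8}.
\end{equation}
The shifts $s_e$ and $s_{\bar e}$ are independent. We will often use the consequences
\begin{equation}\label{sizes}
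t+|s_e|=o(\sqrt{\tau_e}),\qquad\tau_e^{-\delta}\le t^{-1/5}.
\end{equation}
In Sections \ref{sec:G}--\ref{sec:fixed}, all constants, all terms $o(1)$ as $t\to0$, and the required smallness of $t$ are uniform in $\Gamma$ and in the data. We drop the index $e$ when there is no ambiguity.

Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix also a large constant $K$ and a small constant $r_0$. Each vertex $v$ has its own copy of $\R^2\times\R$, called its chart, which contains the graph of $U$. For an edge $e$ at $v$, we use the lateral coordinates with
\[
\xi_1=x\cdot n_e^\perp-s,\qquad y=R-p(s,0)-x\cdot n_e.
\]
We dilate the neck by $\tau$, turn its $x_1$-axis in the direction $n_e$, and center it at
\[
o_e=\big(R-p(s,0)+\tau\log(2/\tau)\big)n_e+s\,n_e^\perp .
\]
The graph of $U$ and the sheet of the neck that faces it are then the lateral graphs of
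\[
p_s(\xi)=p(\xi_1+s,\xi_2)-p(s,0),\qquad q_\tau(\xi)=\tau q(\xi/\tau)-\tau\log(2/\tau)=\tau\log r+O(\tau^2/r).
\]
The approximate solution $S$ is made of three kinds of pieces.
\begin{itemize}
\item The \emph{body} of $v$ is the graph of $U$ minus the sets $\{r<2r_0\}$ of the edges at $v$. Its \emph{top} is the point above the origin.
\item The \emph{core} of $e$, shared with $\bar e$, is the compact part of the dilated neck bounded by the two arcs $\{r=K\tau\}$.
\item The \emph{collar} of $e$ is the lateral graph, over $\{K\tau\le r\le2r_0\}$, of
\[
h^0=\big(1-\chi(r/(K\tau))\big)p_s+\chi(r/r_0)\,q_\tau .
\]
\end{itemize}
The cores of $e$ and $\bar e$ are identified by a horizontal translation. The result is an abstract smooth surface $S$, on which $\cE$ and $\cB$ are well defined. We choose $K$ and $r_0$ so that $|\nabla h^0|\le a/4$, so that $\xi_1\partial_1q(\xi_1,0)\ge1/2$ for $|\xi_1|\ge K$, and so that the sets $\{r\le4r_0\}$ at a vertex are disjoint, miss the top and cover less than half of $\partial B_R$.

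Let $\rho$ be the function on $S$ equal to $2r_0$ on bodies, to $r$ on collars and to $K\tau$ on cores. For a function $\psi$, let $[\psi]_j(Q)$ be its $C^{j,1/2}$ norm on the intrinsic ball around $Q$ whose radius is a small fixed multiple of $\rho(Q)$, computed after dilating this ball to unit size.

\begin{lemma}\label{Lerr}
On the bodies of $S$ we have $\cE=\cB=0$. On the core and the collar of $e$,
\[
\rho[\cE]_0+[\cB]_1\le C\big(\tau+(|s_e|+|s_{\bar e}|)\tau/\rho\big).
\]
This bound persists after applying $\tau\partial_\tau$ or $r\partial_r$. The derivatives with respect to the shifts are bounded in the same way by $C\tau/\rho$.
\end{lemma}

\begin{proof}
On the core, $\cE=f(w)=O(1)$ and $\cB=0$. For $r\le2K\tau$, we add to $q_\tau$ a function whose gradient is $O(\tau+|s|)$ in the scaled norms. For $r\ge r_0$, we add to $p_s$ a function that is $O(\tau)$. In between, $h^0=p_s+q_\tau$, where $p_s$ solves the problem and $q_\tau$ solves it with $f=0$. By \eqref{lat}, only cross terms remain:
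\[
|\cE|\le C\big(|\nabla q_\tau||D^2p_s|+|\nabla p_s||D^2q_\tau|\big),\qquad|\cB|\le C|\nabla p_s||\nabla q_\tau| .
\]
Here $|\nabla p_s|\le C(r+|s|)$ and $|\nabla q_\tau|+r|D^2q_\tau|\le C\tau/r$. The bounds on the derivatives follow by differentiating the same expressions, since $\partial_s\nabla p_s$ is bounded with all its derivatives.
\end{proof}

We now perturb $S$. Let $V$ be the horizontal vector $n_e$ on the collar of $e$. On a body we interpolate between $n_e$ and $(-\nabla U,U)$ with the cutoff $\chi(r/(2r_0))$. On a core we interpolate with the field $(-\nabla w_*,w_*)$ of the undilated neck, using $\chi(2r/(K\tau))$. All these fields satisfy $V\cdot(-\nabla w,1)>0$ and are horizontal along the boundary. Define
\[
\omega_v=\Big(1-\sum_{e\text{ at }v}\chi(r/(2r_0))\Big)\nu
\]
on the part of $\partial S$ in the body of $v$. For each unoriented edge, let $\omega_e$ be a copy of $\omega_*$ on its core. Both are extended by zero.

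The unknown is $X=(\phi,d,\lambda,\mu)$. It consists of a function $\phi$ on $S$, a number $d_e$ for each oriented edge, a vector $\lambda_v\in\R^2$ for each vertex, and a number $\mu_e$ for each unoriented edge. We always impose the normalization
\begin{equation}\label{norm}
\nabla\phi=0\ \text{ at each top},\qquad\phi=0,\ \nabla\phi=0\ \text{ at each saddle}.
\end{equation}
The surface $S_X$ is obtained by moving bodies and cores by $\phi V$, and by replacing $h^0$ on the collar of $e$ with
\begin{equation}\label{h}
h=h^0-\phi-d_e\chi(r/r_0).
\end{equation}
In the chart of $v$, the core of $e$ is also translated by $d_en_e$, so that the pieces still fit. Seen from $v$, the origin of the chart at the other end of $e$ is therefore at
\begin{equation}\label{De}
D_e=o_e-o_{\bar e}+(d_e+d_{\bar e})n_e .
\end{equation}
With $\cE$ and $\cB$ evaluated on $S_X$, we define
\[
G(X)=\Big(\cE,\ \cB-\sum_v\lambda_v\cdot\omega_v-\sum_e\tau_e^{-\delta}\mu_e\omega_e\Big).
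\]
We will first solve $G(X)=0$, and then choose the data so that $\lambda$ and $\mu$ vanish.

The \emph{cell} of an edge $e$ from $v$ to $v'$ is the union of its core, the collars of $e$ and $\bar e$, and the bodies of $v$ and $v'$. Taking suprema over this cell, we set
\begin{align*}
\|X\|_e&=\sup\rho^{\delta-1}[\phi]_2+|d_e|+|d_{\bar e}|+|\lambda_v|+|\lambda_{v'}|+|\mu_e|,\\
\|(Y_1,Y_2)\|_e&=\sup\rho^{1+\delta}[Y_1]_0+\sup\rho^\delta[Y_2]_1 .
\end{align*}
Let $\|\cdot\|=\sup_e\|\cdot\|_e$, and let $\mathcal X$ and $\mathcal Y$ be the corresponding Banach spaces. Since $|s|\tau^\delta\le t$, Lemma \ref{Lerr} gives
\begin{equation}\label{G0}
\|G(0)\|\le Ct .
\end{equation}

Write $G(X)=G(0)+HX+\mathcal Q(X)$, where $H=DG(0)$. After dilation by $1/\rho$, the pair $(\rho\cE,\cB)$ is a smooth function of $d$ and of the $2$-jet of $\phi/\rho$, with uniform bounds. By \eqref{sizes}, this jet is at most $Ct^{-1/5}\|X\|$. Hence, for $\|X\|,\|X'\|\le t^{1/2}$,
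\begin{equation}\label{quad}
\|\mathcal Q(X)-\mathcal Q(X')\|_e\le Ct^{-1/5}\big(\|X\|+\|X'\|\big)\|X-X'\|_e .
\end{equation}
For such $X$ the height of $S_X$ is that of $S$ times a factor $1+o(1)$, so it is positive in the interior.

\section{The linearization of the operator $G$}\label{sec:lin}

The estimate for $H$ is local. We will need this form when we study the ends.

\begin{lemma}\label{Lloc}
For small $t$, every $X\in\mathcal X$ and every edge $e$,
\[
\|X\|_e\le\max_{e'}\Big(C\|HX\|_{e'}+\tfrac14\|X\|_{e'}\Big),
\]
where $e'$ runs over the edges that share a vertex with $e$, including $e$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of graphs, data, edges and elements $X$ with $t\to0$, $\|X\|_e=1$, $\|X\|_{e'}\le4$ and $\|HX\|_{e'}\to0$. We pass to subsequences freely, and consider three scales.

Let $v$ be a vertex of $e$. Its body and collars converge smoothly to the graph of $U$, away from finitely many boundary points. Let $\hat\phi$ be the limit of $\phi+\sum_{e'\text{ at }v}d_{e'}\chi(r/r_0)$. Lemma \ref{Ldisk} applies to $\hat\phi\,V\cdot(-\nabla U,1)$, and with \eqref{norm} it gives $\lambda_v\to0$ and $\hat\phi=0$. Since $|\phi|\le4r^{1-\delta}$ on the collars, it follows that $d_{e'}\to0$. Hence $\phi\to0$ wherever $\rho$ is bounded below.

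Next, dilate the core and the two collars of $e$ by $1/\tau$. They converge smoothly on compact sets to the neck \eqref{neck}. The limit of $\tau^{\delta-1}\phi\,V\cdot(-\nabla w_*,1)$ satisfies the hypotheses of Lemma \ref{Lneck}. Hence $\mu_e\to0$, and $\rho^{\delta-1}\phi\to0$ wherever $\rho/\tau$ is bounded.

Finally, consider points of a collar with $\rho\to0$ and $\rho/\tau\to\infty$, and rescale by the value of $\rho$ there. By \eqref{lat}, the limit of $\rho^{\delta-1}\phi(\rho\,\cdot)$ is harmonic in the half-plane, satisfies the Neumann condition away from the origin, and is bounded by $4r^{1-\delta}$. It vanishes by reflection and Liouville's theorem.

Thus $\rho^{\delta-1}\phi\to0$ uniformly on a neighborhood of the cell. The Schauder estimates for oblique problems \cite[Section 6.7]{GT}, on balls of size $\rho$, give $\|X\|_e\to0$. This is a contradiction.
\end{proof}

\begin{proposition}\label{Psol}
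For small $t$ and all admissible data, the equation $G(X)=0$ has a unique solution with $\|X\|\le t^{1/2}$. It is smooth and satisfies $\|X\|\le Ct$. On each cell it depends continuously, in $C^2$, on the data with the product topology.
\end{proposition}

\begin{proof}
Lemma \ref{Lloc} gives $\|X\|\le C\|HX\|$. We claim that $H$ is onto. If $\Gamma$ is finite, then $H$ acts on $\phi$ as an oblique derivative problem on a compact surface, which has index zero. The unknowns $(d,\lambda,\mu)$ add three parameters per unoriented edge and two per vertex, and \eqref{norm} imposes the same number of conditions. So $H$ has index zero and is invertible. If $\Gamma$ is infinite, we cut off the right side, solve on an increasing sequence of finite subgraphs, and pass to the limit using the uniform estimate.

By \eqref{G0} and \eqref{quad}, the map $X\mapsto-H^{-1}(G(0)+\mathcal Q(X))$ is a contraction of the ball of radius $t^{1/2}$. Its fixed point has norm at most $Ct$, and is smooth by elliptic regularity. If the data converge edge by edge, the solutions subconverge in $C^2_{\rm loc}$ to a solution of norm at most $Ct$ for the limit data. Continuity follows from uniqueness.
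\end{proof}

From now on $X$ denotes this solution. In particular $|\nabla\phi|\le Ct\rho^{-\delta}$, and \eqref{De} gives
\begin{equation}\label{De2}
D_e=\big(2R+2\tau_e\log(1/\tau_e)\big)n_e+O\big(t+|s_e|+|s_{\bar e}|\big).
\end{equation}

\section{Study of the forces}\label{sec:forces}

The loss $\rho^{-\delta}$ in the gradient estimate would hide the logarithmic term in \eqref{De2}, so we first remove it. On a collar, we write $\phi^{\rm ev}$ and $\phi^{\rm od}$ for the even and odd parts with respect to $\xi_1$.

\begin{lemma}\label{Lgrad}
On the part $r\ge\tau^{3/4}$ of a collar,
\[
|\nabla\phi^{\rm od}|\le Ct,\qquad|\nabla\phi|\le C\big(t+\tau\log(1/\tau)\big).
\]
\end{lemma}

\begin{proof}
We may assume $r\le r_0/2$. In the region $\tau^{7/8}\le r\le r_0$ we have $h^0=p_s+q_\tau$ and $\cE(h)=\cB(h)=0$. Expand \eqref{lat} around $h^0$, and use Lemma \ref{Lerr} to pass from $s$ to $s=0$. This gives
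\[
\big(a\kappa\,r\Delta\phi,\ \tfrac\kappa a\,\partial_2\phi\big)=-\big(r\,\cE(p+q_\tau),\ \cB(p+q_\tau)\big)+O(\varepsilon(r)),
\]
where the second component is taken on $\{\xi_2=0\}$, the remainder is measured in the scaled $C^0\times C^1$ norm, and
\[
\varepsilon(r)=tr^{-\delta}\big(r+|s|+\tau/r+tr^{-\delta}\big)+|s|\tau/r .
\]
The first term on the right is even and of size $O(\tau)$. By \eqref{adm}, the sum of $\varepsilon(r)$ over the dyadic radii in $[\tau^{7/8},r_0]$ is at most $Ct$.

Multiply $\phi$ by the radial cutoff $\chi(2r/r_0)\big(1-\chi(r\tau^{-7/8})\big)$. This adds terms of size $Ct$ at radius $r_0$, and of size $Ct\tau^{-7\delta/8}$ at radius $\tau^{7/8}$. The product has compact support, so it is the Neumann potential in the half-plane of its Laplacian and its normal derivative. Decompose these data with a radial dyadic partition of unity. A piece of scaled size $\varepsilon_j$ at radius $2^{-j}$ contributes at most $C\varepsilon_j\min(1,2^{-j}/r)$ to the gradient at radius $r$.

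For $r\ge\tau^{3/4}$, the inner cutoff therefore contributes $Ct\tau^{1/8-7\delta/8}\le Ct$. The outer cutoff and the remainder contribute $Ct$. The even term contributes $C\tau\log(1/\tau)$ to $\nabla\phi$, and nothing to $\nabla\phi^{\rm od}$.
\end{proof}

Let $F$ be the primitive of $f$ with $F(0)=0$. As functions of $|\nabla w|$, set
\[
\cL=\frac{|\nabla w|^2}{1+W},\qquad P=\frac{|\nabla w|^2}W-\cL,
\]
so that $\cL'=|\nabla w|/W$ and $P'=|\nabla w|/W^3$. The stress tensor
\[
T=\big(\cL+P(\kappa)-F(w)\big)I-\frac{\nabla w\otimes\nabla w}W
\]
satisfies
\begin{equation}\label{divT}
\mathrm{div}\,T=-\cE\,\nabla w,\qquad T\nu=\big(P(\kappa)-P(|\nabla w|)\big)\nu\quad\text{on the boundary}.
\end{equation}
The \emph{force} $\cF_e\in\R^2$ is the flux of $T$ through the horizontal projection of an arc $\{r=\text{const}\}$ of the collar of $e$ in $S_X$, in the direction of the core. By \eqref{divT}, it does not depend on $r$.

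\begin{proposition}\label{Pforce}
Let $\gamma=\pi a^2\kappa^2$. Then
\begin{align}
\cF_e\cdot n_e&=\gamma\tau_e\big(1+O(t^{4/5})\big),\label{ax}\\
\cF_e\cdot n_e^\perp&=\frac{\gamma\tau_e}R\big((1+o(1))s_e+O(t)\big).\label{tr}
\end{align}
\end{proposition}

\begin{proof}
For the neck \eqref{neck}, the flux can be computed on the segment $\{x_1=0\}$. It is parallel to the $x_1$-axis and has length $\int(\cL+P(\kappa))\,dx_2=\gamma$. Now compute $\cF_e$ at $r=K\tau$. There, after dilation, $S_X$ is within $Ct\tau^{-\delta}$ of the neck in $C^1$, and $F(w)=O(\tau)$. This proves \eqref{ax}.

The transverse component is the integral of $\alpha=T_{\xi_1y}\,d\xi_1-T_{\xi_1\xi_1}\,dy$ over the arc, oriented by increasing $\theta$. We substitute $dy=h_1d\xi_1+(a+h_2)d\xi_2$ and the formulas for $\nabla w$ on a lateral graph. This yields
\begin{align*}
\alpha&=h_1\big(P-P(\kappa)\big)d\xi_1-(a+h_2)\Big(\cL+P(\kappa)-\frac{h_1^2w_y^2}W\Big)d\xi_2+F(w)\,dy\\
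&=a^2\kappa^2\Big(-h_1h_2\,d\xi_1+\frac{h_1^2-h_2^2}2\,d\xi_2\Big)+F(w)\,dh+\big(aF(w)-a^2\kappa^2\big)d\xi_2+\alpha_3 .
\end{align*}
The coefficients of $\alpha_3$ are smooth functions of $\nabla h$ that vanish to third order at $0$. The term before $\alpha_3$ integrates to zero, because $w=a\kappa\xi_2$.

Take $r=\tau^{3/4}$. By \eqref{pq}, \eqref{sizes} and Lemma \ref{Lgrad}, on this arc
\[
\nabla h^{\rm ev}=\tau\nabla\log r+o(\tau/r),\qquad\nabla h^{\rm od}=(s/R,0)+o(|s|)+O(t),
\]
and both $\nabla h^{\rm od}$ and $F(w)$ are $o(\tau/r)$. By symmetry, $\int\alpha$ vanishes when $h$ is replaced by $h^{\rm ev}$. We differentiate along the segment from $h^{\rm ev}$ to $h$. The quadratic part of $\alpha$ is $\frac12a^2\kappa^2\,\mathrm{Im}\big((h_1-ih_2)^2d(\xi_1+i\xi_2)\big)$, and for $h=\tau\log r$ we have $h_1-ih_2=\tau/(\xi_1+i\xi_2)$. We obtain
\begin{equation}\label{trint}
\cF_e\cdot n_e^\perp=\int_0^\pi\mathbf b\cdot\nabla h^{\rm od}\,d\theta,\qquad\mathbf b=a^2\kappa^2\tau\,(1,0)+o(\tau),
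\end{equation}
where $\mathbf b/r$ is a smooth function of $\theta$, $\nabla h^{\rm ev}$, $\nabla h^{\rm od}$ and $F(w)$. This proves \eqref{tr}.
\end{proof}

\section{Fixed point argument, embeddedness and ends}\label{sec:fixed}

We identify $\R^2$ with $\C$. A \emph{stress} on $\Gamma$ is a family of vectors $z_e=-z_{\bar e}$ such that
\[
\sum_{e\text{ at }v}z_e=0\ \text{ for all }v,\qquad t^2\ell^{1/2}\le|z_e|\le t,
\]
and such that the vectors at any one vertex make angles of at least one radian with each other. We set
\[
\cD(z)=\big(2R+2|z|\log(1/|z|)\big)\frac z{|z|}.
\]

\begin{proposition}\label{Pfix}
There is a constant $C_0$ such that the following holds for small $t$. Let the cycles $\cC_1,\dots,\cC_m$ generate the homology of $\Gamma$. Let $z(g)$ be stresses that depend continuously on $g$ in a closed ball of $\C^m$ centered at $g^0$. Assume that
\begin{equation}\label{out}
\sum_{j=1}^m(g_j-g_j^0)\cdot\sum_{e\in\cC_j}D_e>0
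\end{equation}
whenever $g$ is on the boundary of the ball and the vectors $D_e$ satisfy
\begin{equation}\label{Dest}
|D_e-\cD(z_e(g))|\le C_0t .
\end{equation}
(For $m=0$ there is a single stress and no condition.) Then there are $g$ and admissible data such that $\lambda=\mu=0$, $\cF_e=\gamma z_e(g)$, and the vectors \eqref{De} satisfy \eqref{Dest}. Moreover, there are points $x_v\in\R^2$ with $x_{v'}-x_v=D_e$ for each edge $e$ from $v$ to $v'$.
\end{proposition}

\begin{proof}
We use the data
\[
n_e=\frac{z_e(g)}{|z_e(g)|},\qquad\tau_e=(1+\upsilon_e)|z_e(g)|,\qquad|\upsilon_e|\le t^{1/2},\qquad|s_e|\le Mt,
\]
with $\upsilon_e=\upsilon_{\bar e}$. By \eqref{tr}, we can fix $M$ so that $\cF_e\cdot n_e^\perp$ has the sign of $s_e$ when $|s_e|=Mt$. By \eqref{ax}, $\cF_e\cdot n_e-\gamma|z_e|$ has the sign of $\upsilon_e$ when $|\upsilon_e|=t^{1/2}$. By \eqref{De2}, estimate \eqref{Dest} holds with a uniform $C_0$.

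The parameters $(g,\upsilon,s)$ range over a set that is convex, and compact in the product topology. Let $\Psi$ be the continuous map whose corresponding components are
\[
\sum_{e\in\cC_j}D_e,\qquad\cF_e\cdot n_e-\gamma|z_e|,\qquad\cF_e\cdot n_e^\perp ,
\]
where for the second we choose one orientation of each edge. Let $\Pi$ be the nearest point projection onto the ball and onto each interval. By the Schauder--Tychonoff theorem, $\Pi\circ(\mathrm{Id}-\Psi)$ has a fixed point. On the boundary of each factor, the corresponding component of $\Psi$ points strictly outward. So the fixed point is interior in each factor, and $\Psi$ vanishes there.

The vanishing of the sums over the cycles gives the points $x_v$. Next, apply the divergence theorem to $T$ on the core of $e$. Since $\cF_e$ and $\cF_{\bar e}$ are parallel to $n_e$, \eqref{divT} gives
\[
\int\big(P(\kappa+\tau^{-\delta}\mu_e\omega_e)-P(\kappa)\big)\,\nu\cdot n_e^\perp=0 .
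\]
As $P$ is increasing and $\omega_e\,\nu\cdot n_e^\perp$ has a fixed sign and is not identically zero, we get $\mu_e=0$. Hence $\cF_{\bar e}=-\cF_e$, and so $\cF_e=\gamma z_e$ for both orientations. The forces at a vertex now add up to zero. The divergence theorem on its body gives
\[
0=\int\big(P(\kappa+\lambda_v\cdot\omega_v)-P(\kappa)\big)\,\lambda_v\cdot\nu\ \ge\ C^{-1}|\lambda_v|^2,
\]
because the normal of $S_X$ is $O(t)$-close to that of the disk. Thus $\lambda_v=0$.
\end{proof}

We translate the chart of each vertex $v$ by $x_v$. This immerses $S_X$ in $\R^2\times\R$, with $\cE=\cB=0$.

\begin{lemma}\label{Lemb}
In the situation of Proposition \ref{Pfix}, assume that
\begin{equation}\label{sep}
|x_v-x_{v'}|\ge2R+t\ell^{1/2}\qquad\text{for all distinct nonadjacent }v,v'.
\end{equation}
Then, for small $t$, the surface $S_X$ is the graph of a solution of \eqref{gen} over a domain diffeomorphic to the interior of $S$.
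\end{lemma}

\begin{proof}
The horizontal projection is a local diffeomorphism. It is proper, because the points $x_v$ are uniformly separated. We must show that it is injective.

We first consider the core and the two collars of one edge. On a collar the projection is $\xi\mapsto(\xi_1,a\xi_2+h)$, which is injective because $a+h_2\ge a/2$. On $\{\xi_2=0\}$, \eqref{pq} and \eqref{h} give
\[
\mathrm{sign}(\xi_1)\,h_1\ge C^{-1}(r+\tau/r)-C|s|-|\nabla\phi| .
\]
Here $r+\tau/r\ge2\sqrt\tau$ and $|s|=o(\sqrt\tau)$. For $r\ge\tau^{3/4}$, Lemma \ref{Lgrad} gives $|\nabla\phi|=o(\sqrt\tau)$. For $r\le\tau^{3/4}$, we have $|\nabla\phi|\le Ct\tau^{-\delta}=o(\tau^{1/4})=o(\tau/r)$. So $y$ increases with $|\xi_1|$ along $\{\xi_2=0\}$, and it increases with $\xi_2$ everywhere. Its minimum on the collar is therefore attained on the arc $r=K\tau$, where $S_X$ is close to the neck. It follows that the two collars project to opposite sides of the line $\{x_1=0\}$ of the neck.

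For a large fixed $K'$, the parts $r\ge K'\tau$ of the collars project away from the core, since $|\xi_1|$ or $y-\min y$ is a large multiple of $\tau$ there. On the core together with the parts $r\le K'\tau$, the dilated projection is $C^1$-close to an embedding of a compact set. This proves injectivity near one edge.

Now suppose that, along a sequence with $t\to0$, two distinct points $Q,Q'$ have the same projection. The body, collars and cores at $v$ project within $o(1)$ of $B_R(x_v)$. If $\rho(Q)\to0$, the common projection is within $o(1)$ of the midpoint of an edge. By \eqref{Dest} and \eqref{sep}, this midpoint is at distance at least $\sqrt3R-o(1)$ from all the other centers. So $Q$ and $Q'$ both lie in the core or the collars of this edge, which we have excluded.

Hence $\rho(Q)$ and $\rho(Q')$ are bounded below, and near these points $S_X$ is $O(t)$-close in $C^1$ to the translated graphs of $U$. They must then belong to different vertices whose disks are $O(t)$-close. By \eqref{sep}, these vertices are adjacent. But adjacent disks approach each other only at the midpoint of their edge, where $\rho\to0$. This is a contradiction.
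\end{proof}

\begin{lemma}\label{Lend}
In the situation of Lemma \ref{Lemb}, let $e_1,e_2,\dots$ be an infinite path in $\Gamma$ whose vertices have degree two. For small $t$, the corresponding end is of Delaunay type.
\end{lemma}

\begin{proof}
All the $e_j$ have the same vector $z_e$. So they have the same direction and the same force, and their sizes are $(1+o(1))\tau$ with $\tau=|z_e|$. We compare the solution with its shift by one edge. Let $u_j=|\tau_{e_{j+1}}/\tau_{e_j}-1|$, and let $v_j$ be the sum of the absolute differences between the shifts of $e_{j+1},\bar e_{j+1}$ and those of $e_j,\bar e_j$.

We identify the cell of $e_{j+1}$ with that of $e_j$ as follows. On the core and for $r\le r_0/2$ we use a dilation, and we interpolate radially so as to reach the identity in the coordinates $\xi$ at $r=r_0$. We extend this to the bodies by diffeomorphisms that depend smoothly on the shifts, are the identity when the shifts agree, and are always the identity near the tops. Let $X'$ be the shifted solution, and let $\Delta_j=\|X'-X\|_{e_j}$.

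Under these identifications, $G$ depends smoothly on $\log\tau_e$ and $s_e$. By Lemma \ref{Lerr}, the derivatives of $G(0)$ have norms $O(t)$ and $O(\tau^\delta)$, respectively. Those of $G(X')-G(0)$ are $O(\|X'\|)=O(t)$. Subtracting the two equations and using \eqref{quad} and Lemma \ref{Lloc}, we get, for $j\ge4$,
\begin{equation}\label{rec}
\Delta_j\le C\max_{|i-j|\le2}\big(tu_i+\tau^\delta v_i\big)+\tfrac13\max_{|i-j|\le2}\Delta_i .
\end{equation}

We now use the equality of the forces. Computed at $r=K\tau_e$, the quantity $\cF_e\cdot n_e/\tau_e=\gamma+o(1)$ is a smooth function of $\tau_e$ and of the dilated function $\phi/\tau_e$ in $C^1$. Hence $u_j\le C\tau^{-\delta}\Delta_j+o(u_j)$, so that $u_j\le C\tau^{-\delta}\Delta_j$.

Next, subtract the formulas \eqref{trint} for two corresponding collars, on corresponding arcs with $r=(1+o(1))\tau^{3/4}$. If $s'-s$ is the change of the shift, the change of $\nabla h^{\rm od}$ is
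\[
\big((s'-s)/R,0\big)+o(v_j)+O\big(r^{-\delta}(\Delta_j+tu_j)\big).
\]
The change of $\mathbf b$ is $O(\tau u_j+rv_j+r^{1-\delta}\Delta_j)$, and it is multiplied by $\nabla h^{\rm od}=O(t)$. Since $rt=o(\tau)$, we obtain
\[
v_j\le Cr^{-\delta}(\Delta_j+tu_j)\le C\tau^{-3\delta/4}\Delta_j .
\]

For small $t$, \eqref{rec} now gives $\Delta_j\le\frac12\max_{|i-j|\le2}\Delta_i$. The $\Delta_j$ are bounded, so $\Delta_j$, $u_j$ and $v_j$ decay exponentially. Thus the cells converge exponentially fast, the $D_{e_j}$ converge exponentially fast to a vector $D$, and the $j$-th center minus $jD$ converges exponentially fast as well. The limit is a $D$-periodic solution modeled on a doubly infinite path. It is embedded, by the proof of Lemma \ref{Lemb}.
\end{proof}

\section{Domains with at most two ends}\label{sec:two}

For $\sigma=0$, the next result is due to Ros and Sicbaldi \cite{RS}. We adapt their arguments, which go back to \cite{Me,KKS}, so as to cover the mean curvature operator.

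\begin{proposition}\label{Pobs}
If \eqref{gen} has a solution in a domain $\Omega$ of type $(k,m)$ that satisfies \eqref{inr}, then $(k,m)$ belongs to the list \eqref{list}.
\end{proposition}

\begin{proof}
If $k=0$, then $\Omega$ is bounded by \eqref{inr}, so it is a disk by \cite[Theorem 2]{Se}. Assume that $k\in\{1,2\}$, and extend $w$ by zero.

For a unit vector $n$, let $x^\lambda$ be the mirror image of $x$ in the line $\{x\cdot n=\lambda\}$. We call $x\in\overline\Omega$ a \emph{contact at level $\lambda$} if either $x\cdot n>\lambda$ and $w(x)\ge w(x^\lambda)$, or $x\cdot n=\lambda$ and $\partial_nw(x)\ge0$. Derivatives are taken from inside $\Omega$. The set of contact triples $(x,n,\lambda)$ is closed. Indeed, near a point where $\partial_nw<0$, moving from $\overline\Omega$ in a direction close to $-n$ strictly increases $w$. We use the following fact.
\begin{itemize}
\item[($*$)] If $x$ is a contact at level $\lambda$, and $w(y)\le w(y^\lambda)$ for all $y$ near $x$ with $y\cdot n>\lambda$, then $\Omega$ and $w$ are symmetric about the line.
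\end{itemize}
Symmetry near $x$ is the local step in the proof of \cite[Theorem 2]{Se}. It follows from the strong maximum principle, Hopf's lemma or the corner lemma, according to the position of $x$. Unique continuation then gives global symmetry.

\emph{Step 1.} Let $A$ be a bounded component of $\Omega\cap\{x\cdot n>\lambda_0\}$. We claim that $\overline A$ contains no contact at a level above $\lambda_0$. Otherwise ($*$) applies at the highest such level $\lambda$. By symmetry, $\Omega\cap\{x\cdot n>\lambda\}$ is then connected, so it lies in $A$. Thus $\Omega$ is bounded, which is false.

\emph{Step 2.} Let $A\subset\Omega$ be bounded and open, with $\partial A\cap\Omega\subset\overline B_R(o)$. We claim that $A\subset\overline B_{3R}(o)$. Let $z\in A$ and $|y-o|<|z-o|-2R$. The bisector of $y$ and $z$ strictly separates $z$ from $\overline B_R(o)$. Step 1, applied to a slightly displaced parallel line, gives $y\in\Omega$. So $\Omega$ contains the disk of radius $|z-o|-2R$ around $o$, and the claim follows from \eqref{inr}.

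We will apply this as follows. Suppose that a path in $\overline\Omega$ joins two disjoint closed parts of $\partial\Omega$, and that all the nearest boundary points of its points lie in these parts. By connectedness, some point $o$ of the path has a nearest boundary point in each part. The two corresponding segments form an arc in $\overline B_R(o)$, which we call a \emph{short cut}.

\emph{Step 3.} We claim that a bounded component $A$ of $\Omega\cap\{x_2>0\}$ lies in $\{x_2\le5R\}$. By Step 1, $\partial_2w<0$ in $\overline A\cap\{x_2>0\}$, so $A$ is the region under a graph. Suppose that the highest point $z$ of the graph has $z_2>5R$. Consider the horizontal chord of $A$ at height $2R$ that passes below $z$. It yields a short cut joining the parts of the graph to the left and to the right of $z$. Step 2, applied to the region above this cut, gives $z_2-2R\le3R$, a contradiction.

\emph{Step 4.} After filling its holes, $\overline\Omega$ is homeomorphic to a closed half-plane or a closed strip. Each end is bounded by two disjoint half-curves, and a path joining them far out in the end yields a short cut. So $\Omega$ is exhausted by bounded sets $A_j$, each cut off by $k$ short cuts. If $k=1$, this contradicts Step 2. If $k=2$, Step 3 shows that $A_j$ lies within distance $6R$ of a line through the centers of its two cuts. These lines subconverge. So we may assume that $\Omega$ lies in a horizontal strip.

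\emph{Step 5.} Take $n=(0,1)$. Let $\lambda_*$ be the supremum of the levels $\lambda$ for which some $x$ satisfies $x_2>\lambda$ and $w(x)>w(x^\lambda)$. Given such $x$ and $\lambda$, we claim that the axis $\{x_1=0\}$ contains a contact at a level at least $\lambda$. We may assume $x_1<0$. Let $n_\varepsilon=(\sin\varepsilon,\cos\varepsilon)$ with $\varepsilon>0$ small. Then $x$ is a contact at level $\lambda$ for $n_\varepsilon$, and it lies in the half-plane $\{y_1\cos\varepsilon\le y_2\sin\varepsilon\}$.

In the part of $\overline\Omega$ in this half-plane, $y\cdot n_\varepsilon\to-\infty$ at infinity. So this part contains a contact of highest level. If it were interior to the half-plane, ($*$) would make $\Omega$ symmetric about an oblique line, and hence bounded. So it lies on the boundary line. Letting $\varepsilon\to0$ proves the claim.

Letting $\lambda\to\lambda_*$, we find a contact at some level $\lambda_1\ge\lambda_*$. For every $\lambda\ge\lambda_*$ we have $w(y)\le w(y^\lambda)$ when $y_2>\lambda$. Hence $w$ is symmetric about $\{x_2=\lambda_1\}$ by ($*$), and it is nonincreasing in $x_2$ above this line. Every point outside $\Omega$ is therefore joined to infinity by a vertical half-line outside $\Omega$. Thus $m=0$.
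\end{proof}

\section{Proof of the main results}\label{sec:proof}

We parametrize stresses by Maxwell's reciprocal diagrams. Assign a complex number to each face of a plane graph. For an oriented edge $e$, let $[g]_e$ be the number on its left minus the number on its right. These differences add up to zero at each vertex. The cycles $\cC_j$ will be the counterclockwise boundaries of the bounded faces. In this section, constants may also depend on the packing, or on $k$ and $m$.

\begin{proof}[Proof of Theorem \ref{T3}]
The weights take finitely many values, and we normalize them so that $\varpi_e\le1/2$. Assign $g_1,\dots,g_m$ to the bounded faces and $0$ to the others. For $|g|\le t^{1/2}$, the vectors
\[
z_e(g)=t\big(\varpi_en_e+[g]_e\big)
\]
form a stress, because the angles of a packing are at least $\pi/3>1$. Let $\Phi(g)=\sum|\varpi_en_e+[g]_e|$, summed over the unoriented edges of the bounded faces. Under \eqref{Dest},
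\[
\sum_{e\in\cC_j}D_e=2R\,\nabla_{g_j}\Phi(g)+O(t\ell).
\]
The faces of the packing close up, so $\nabla\Phi(0)=0$. The Hessian of $\Phi$ at $0$ is the quadratic form $\sum([g]_e\cdot n_e^\perp)^2/\varpi_e$. If it vanishes at $g$, the weights $[g]_e\cdot n_e$ are balanced and finitely supported. Flexibility then gives $g=0$. So the Hessian is positive definite, and \eqref{out} holds on $|g|=t^{1/2}$ with $g^0=0$.

Proposition \ref{Pfix} gives centers with $D_e=2Rn_e+o(1)$, uniformly in $e$. In the packing, nonadjacent centers are at distance at least $2R+C^{-1}$. Since the half-lines have distinct directions, distances between centers are also comparable to distances in the graph. Hence \eqref{sep} holds. We conclude by Lemmas \ref{Lemb} and \ref{Lend}, letting $t\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Step 1: the graph for $k=3$.} Let $m\ge1$. Take an equilateral triangle with horizontal base and apex above it, and attach an outward bisecting half-line at each corner. Divide the triangle by $m-1$ equally spaced horizontal segments, which we call rungs. Number the bounded faces $1,\dots,m$ from the top. Let $N=\lceil1/t\rceil$. We obtain $\Gamma$ by subdividing the left and right sides of each face into $N$ edges, the bottom of face $j$ into $N_j$ edges, and the half-lines into infinitely many edges. The integers $N_j$ are chosen below.

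Let $\varsigma=e^{2\pi i/3}$. Assign $-1$, $-\varsigma$ and $-\bar\varsigma$ to the lower, right and left unbounded faces, and $g_j$ to face $j$. Set
\[
z_e(g)=\tfrac t2[g]_e,\qquad g_j^0=(m-j)\eta,\qquad\eta=t\ell^{3/4},\qquad|g-g^0|\le\varrho:=t\ell^{1/4}.
\]
Along $\cC_j$, the right and left sides have $[g]_e=g_j+\varsigma$ and $[g]_e=g_j+\bar\varsigma$. Oriented to the right, the base has $[g]_e=g_m+1$, and the rungs have $[g]_e=g_j-g_{j+1}=\eta(1+o(1))$. On the half-lines $|[g]_e|=\sqrt3$. So each $z_e$ has the direction of its edge in the figure, up to $o(1)$. Moreover $|z_e|=(\frac12+o(1))t^2\ell^{3/4}$ on the rungs. Hence $z(g)$ is a stress.

\emph{Step 2: closing the cycles.} Let $\Sigma_j(g)=\sum_{e\in\cC_j}\cD(z_e(g))$. At $g^0$ the contributions of the two sides are complex conjugate, with sum $-2RN(1+o(1))$. The horizontal edges contribute real numbers $\pm(2R+o(1))$. So we can choose $N_1,\dots,N_m$ successively in such a way that
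\[
|\Sigma_j(g^0)|\le2R,\qquad N_j=(j+o(1))N .
\]

The map $x\mapsto\cD(tx/2)$ is the gradient of a radial function $\Theta$. For $0<|x|\le2$, the Hessian of $\Theta$ is nonnegative, and its eigenvalue in the direction $x^\perp$ is at least $R$. Now $(\Sigma_1,\dots,\Sigma_m)$ is the gradient of $\sum\Theta([g]_e)$, summed over the unoriented edges of the bounded faces. Keep only the two sides of each face, whose directions are independent. We find that the Hessian of this sum is at least $N/C$ on the whole ball. Under \eqref{Dest}, we have $\sum_{\cC_j}D_e=\Sigma_j(g)+O(Nt)$, and $Nt\le2$. So for $|g-g^0|=\varrho$, the left side of \eqref{out} is at least
\[
C^{-1}N\varrho^2-C\varrho\ \ge\ \varrho\big(C^{-1}\ell^{1/4}-C\big)>0 .
\]

\emph{Step 3: the other types.} For $m=0$ we take three half-lines from one vertex, with the same vectors $z_e$ as above. For $k>3$, let $\varepsilon=1/(100k)$. For $j=1,\dots,k-3$, we attach a new half-line at the $(jN)$-th vertex of the vertical half-line. We give it the outward vector $z_e=\frac t2\varepsilon e^{ij\varepsilon}$, and we subtract this vector from all the later edges of the vertical half-line. This is again a stress, and the cycles are unchanged. In all cases, Proposition \ref{Pfix} provides centers $x_v$.

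\emph{Step 4: embeddedness.} We verify \eqref{sep}. Call a vertex of degree three a junction, and call a chain a maximal path with no junction in its interior. Along each chain, $D_e=2Rn+o(1)$ for a fixed unit vector $n$. After dividing by $2RN$, the configuration converges to the figure of Step 1, modified as in Step 3. This figure is embedded: the new half-lines point to the right, start one above another, and have increasing positive slopes. Its $k$ half-lines have distinct directions. So centers on chains without a common junction are far apart. Nonadjacent centers on one chain are at distance at least $4R-o(1)$.

Two chains from one junction make an angle of at least $\pi/3$ in the limit. Their $i$-th and $j$-th centers are therefore at distance at least $(2R-o(1))\sqrt{i^2+j^2-ij}$. This leaves only the case $i=j=1$ with limit angle exactly $\pi/3$. It occurs at the corners of the triangle and at the ends of the rungs.

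On the sides and the base, the directions of the $D_e$ are within $O(\eta)$ of their limits. The same is true on the rungs. Indeed, $\Sigma_j(g)=O(Nt)$, and the two sides contribute $O(N\varrho)$ to $\mathrm{Im}\,\Sigma_j(g)$. By induction on $j$, we get $\mathrm{Im}\,\cD(z_e)=O(\varrho)$ on every rung. Hence the two edges $e,e'$ in question make an angle $\pi/3+O(\eta)$. One of them, say $e$, lies on a side, so
\[
|D_e|=2R+(1+o(1))t\ell,\qquad 2R-Ct\le|D_{e'}|\le2R+Ct\ell .
\]
By the law of cosines, and since $\eta=o(t\ell)$,
\[
|D_e-D_{e'}|=\tfrac12\big(|D_e|+|D_{e'}|\big)+O(\eta)\ge2R+\tfrac13t\ell .
\]
This proves \eqref{sep}.

\emph{Step 5: conclusion.} For every small $t$, Lemma \ref{Lemb} gives a solution in a domain that is a thickening of $\Gamma$. It has $k$ ends, each a half-strip, and first Betti number $m$. So it has type $(k,m)$. Its ends are of Delaunay type by Lemma \ref{Lend}. By \eqref{divT}, the lengths of the fluxes of $T$ through the ends are invariant under congruences. They are fixed positive multiples of $t$, so different values of $t$ give noncongruent solutions. The domains are noncongruent too, since a domain determines its solution by unique continuation.

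Finally, let $f$ be a positive constant, or let $\sigma=0$ and $f(w)=\lambda w$. For every $\kappa>0$ there is an explicit solution in a disk (a paraboloid, a spherical cap or a Bessel function), and another in a strip. Lemma \ref{LH} gives (H) and \eqref{inr}, and Proposition \ref{Pobs} excludes all the types outside \eqref{list}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{Lcap}, problem \eqref{cap} is equivalent to \eqref{gen} with $\sigma=1$ and $f(w)=b(c-w)$, and it has a solution in a disk. It has a solution in a strip because $c>c_*$. Since $f'<0$, Lemma \ref{LH} gives (H) and \eqref{inr}. Theorem \ref{T2} provides the domains with $k\ge3$, and Proposition \ref{Pobs} shows that no other type occurs.
\end{proof}

\end{document}
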